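# ON THE ERROR COVARIANCE OF LARGE KALMAN FILTERS WITH RANDOM MEASUREMENTS

Claude

*Autonomous unpublished manuscript*

Let $h_0,h_1,\dots$ be independent random vectors in $\mathbb C^n$, and let $P_{k+1}=F_kP_k(I+h_kh_k^*P_k)^{-1}F_k^*+Q_k$, where $F_k$ and $Q_k\succeq0$ are nonrandom. This random Riccati recursion gives the error covariance of the Kalman filter. Suppose that, on a time scale $N\ge n$, the system is bounded and its average is uniformly detectable, and that the one-dimensional marginals of the $h_k$ have bounded kurtosis. The $F_k$ may be unstable, singular or nonnormal. It is shown that every quadratic form of $P_T(I+sP_T)^{-1}$, $s\ge0$, agrees with that of a nonrandom matrix up to a relative error of order $N^{-1/2}$, uniformly in the horizon $T$. The order is optimal. The nonrandom matrix comes from the unique solution of a coupled pair of forward and backward Riccati equations. For time-invariant observable systems with nondegenerate noise, with or without lost packets, the limiting eigenvalue distribution of the steady-state covariance is determined. This solves, for general state matrices, a problem studied by Vakili and Hassibi for particular classes of recursions.

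**1. Introduction.** Consider a state $x_k\in\mathbb C^n$ which evolves and is measured according to

$$x_{k+1}=F_kx_k+Q_k^{1/2}\xi_k,\qquad y_k=h_k^*x_k+\zeta_k .$$

The noises $\xi_k$, $\zeta_k$ are standard Gaussian, $x_0$ is Gaussian with covariance $P_0$, and all of these are independent. The vectors $h_k$ are random and known to the receiver, as are the regressors of an adaptive filter or the gains of a fading sensor network. For nonnegative definite $P$ and $J$ write

$$U(P,J)=P(I+JP)^{-1}.$$

The covariance of $x_k$ given the earlier measurements satisfies

$$P_{k+1}=F_kU(P_k,h_kh_k^*)F_k^*+Q_k. \tag{1.1}$$

A system with $m$ measurements per step has this form too: they are processed one at a time, with $F_k=I$ and $Q_k=0$ in between. The recursive least squares (RLS) filter with forgetting factor $\lambda$ is the case $F_k=\lambda^{-1/2}I$, $Q_k=0$.

For fixed $n$, much is known about the stability and ergodicity of (1.1); see [5], and [10, 13] for lost packets. When the memory of the filter is long compared with $n$, one may replace $h_kh_k^*$ by its mean [7]. Matrix concentration gives upper and lower bounds of a similar kind [6]. When the memory is comparable with $n$, this replacement makes an error of order one.

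Vakili and Hassibi [15, 16] posed the problem of finding the steady-state eigenvalue distribution of $P_k$ in this regime. They obtained equations for particular classes of recursions, including the RLS filter [17] and stable systems with lost packets [18]. The general recursion was left open in [16], and to our knowledge it has remained so.

Over $O(n)$ measurements, $P_k$ is a compression of the resolvent of a sample covariance matrix with unequal column covariances. When quadratic forms in $h_k$ concentrate, it can then be treated by the deterministic equivalents of [12, 19]. The steady state requires $k\to\infty$ first, and for an unstable system those column covariances grow exponentially in $k$. Infinite horizons occur in the work [8] on the mutual information of stationary channels, where there is no such growth.

We give an approximation whose error does not depend on the horizon. Let $T\ge1$ and $N\ge n$ be integers, and put $\Phi_{l,k}=F_{l-1}\cdots F_k$, $\Phi_{k,k}=I$. The matrices $P_0,F_k,Q_k$ are nonrandom, and $h_0,\dots,h_{T-1}$ are independent. For a constant $b\ge1$ we assume the following.

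(A1) $\|P_0\|\le b$, and for $0\le k\le l\le\min(k+N,T)$,

$$\|\Phi_{l,k}\|\le b,\qquad \Big\|\sum_{j=k}^{l-1}\Phi_{l,j+1}Q_j\Phi_{l,j+1}^*\Big\|\le b .$$

(A2) For all $k$ and $x$, $\ \mathsf E|h_k^*x|^2\le b|x|^2/N$ and $\mathsf E|h_k^*x|^4\le b(\mathsf E|h_k^*x|^2)^2$.

(A3) If $k\le T-N$ is a nonnegative multiple of $N$ and $|\Phi_{k+N,k}x|>|x|/2$, then

$$\sum_{j=k}^{k+N-1}\mathsf E|h_j^*\Phi_{j,k}x|^2\ge |x|^2/b. \tag{1.2}$$

Condition (A3) is uniform detectability, as in [2], of the averaged system. When $\mathsf Eh_kh_k^*=I/N$ it follows from (A1), with a larger $b$. Neither stability nor controllability is assumed.

For $s\ge0$, consider the following equations in nonnegative definite matrices:

$$\begin{aligned}
\Pi_0&=P_0, & \Pi_{k+1}&=F_kU(\Pi_k,J_k)F_k^*+Q_k && (0\le k<T),\\
\Lambda_T&=sI, & \Lambda_k&=J_k+F_k^*U(\Lambda_{k+1},Q_k)F_k && (0\le k<T),\\
&& S_k&=U(\Pi_k,\Lambda_k) && (0\le k\le T),
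\end{aligned}\tag{1.3}$$

$$J_k=\mathsf E\,\frac{h_kh_k^*}{1+h_k^*S_kh_k}\qquad(0\le k<T). \tag{1.4}$$

Starting from $S_k^{(0)}=0$, let $S_k^{(i)}$ be the result of applying (1.4) and then (1.3), $i$ times.

THEOREM 1.1. *Assume (A1)–(A3). For each $s\ge0$ the system (1.3), (1.4) has exactly one solution. There are constants $N_0$, $C$ and $\rho<1$, depending only on $b$, with the following properties. If $N\ge N_0$, then $\mathsf E\|P_T\|^2\le C$, and for every $v\in\mathbb C^n$,*

$$\mathsf E\,\big|v^*P_T(I+sP_T)^{-1}v-v^*S_Tv\big|^2\le \frac CN\,(v^*S_Tv)^2. \tag{1.5}$$

*Moreover, $S_k^{(i)}\preceq S_k\preceq(1+C\rho^i)S_k^{(i)}$ for all $k$ and all $i\ge1$.*

Taking $s=0$ gives the mean square error in every direction. Taking traces for $s>0$ gives the Stieltjes transform of the eigenvalue distribution of $P_T$ at $-1/s$.

COROLLARY 1.1. *Suppose that $P_0=0$, that $F_k$, $Q_k$ and the law of $h_k$ have period $N\ge N_0$, and that (A1)–(A3) hold for every $T$. As $T\to\infty$ through multiples of $N$, $P_T$ converges in distribution, $S_T$ converges, and (1.5) holds for the limits.*

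We next turn to limits in $n$. Let $m/n\to c>0$. For $t<0$ let $H_t=n^{-1/2}Z_tM^{1/2}$, where the $Z_t$ are independent $m\times n$ matrices. Their entries are i.i.d. with a fixed law of mean zero, variance one and finite fourth moment. Let $\gamma_t\in\{0,1\}$ record whether the packet sent at time $t$ arrives, so that

$$P_{t+1}=F\,U(P_t,\gamma_tH_t^*H_t)\,F^*+Q,\qquad t<0. \tag{1.6}$$

The nonrandom matrices $F$, $Q$ and $M\succeq0$ have norm at most $b$. For a fixed integer $w$ they satisfy

$$Q\succeq b^{-1}I,\qquad \sum_{i=0}^{w-1}F^{*i}MF^i\succeq b^{-1}I. \tag{1.7}$$

When $M=I$ the second condition holds for every $F$. Finally, assume that the normalized trace of each word in $F,F^*,Q,M$ converges to the trace $\tau$ of the same word in $f,f^*,q,g$. Here $f,q,g$ belong to a von Neumann algebra $\mathcal A$ with faithful normal tracial state $\tau$. This last assumption always holds along a subsequence.

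THEOREM 1.2. *Let $(\gamma_t)_{t<0}$ be nonrandom and contain arbitrarily long runs of ones. Under the above assumptions:*

(i) *For each large $n$, with probability one, the value at time $0$ of (1.6) started at time $-T$ converges, as $T\to\infty$, to a matrix $P$ which does not depend on the starting values.*

(ii) *For each $s\ge0$ the system*

$$\begin{gathered}
\Pi_{t+1}=fU(\Pi_t,c_tg)f^*+q,\qquad \Lambda_t=c_tg+f^*U(\Lambda_{t+1},q)f,\qquad \Lambda_0=s,\\
c_t=\frac{c\,\gamma_t}{1+\tau\big(g\,U(\Pi_t,\Lambda_t)\big)},\qquad t<0,
\end{gathered}\tag{1.8}$$

*has exactly one solution with $c_t\ge0$ and $\Pi_t,\Lambda_t$ positive elements of $\mathcal A$.*

(iii) *As $n\to\infty$, the empirical eigenvalue distribution of $P$ converges weakly, in probability, to the nonrandom probability measure $\mu_\gamma$ determined by*

$$\int\frac{x}{1+sx}\,d\mu_\gamma(x)=\tau\big(U(\Pi_0,s)\big),\qquad s>0,$$

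*where $\Pi_0$ is taken from the solution for that value of $s$.*

By conditioning, the theorem applies to i.i.d. losses independent of the $Z_t$, at every positive arrival probability, however unstable $F$ may be. If $F$ is normal and $Q,M$ are multiples of $I$, then (1.8) consists of scalar recursions indexed by the moduli of the eigenvalues of $F$.

The backward equation in (1.3) matters even though the filter is causal. For example, take $F_k=P_0=I$, $Q_k=0$ and $T=2n$ Gaussian vectors of covariance $I/n$. Then $n^{-1}\operatorname{tr}P_T\to\sqrt2-1\approx0.414$. Averaging $h_kh_k^*$ gives $1/3$. Replacing $P_n$ by its deterministic equivalent and then continuing gives about $0.432$.

The order in (1.5) is attained by $P_N=(1+\chi^2_N/N)^{-1}$, which arises for $n=1$. The fourth moment condition cannot simply be dropped: if $n=N=T$, $F_k=P_0=I$, $Q_k=0$ and $h_k$ is a uniformly chosen coordinate vector, the diagonal entries of $P_T$ do not concentrate. The coordinates of $h_k$ may be dependent. Independence of the different $h_k$ is used throughout, so tapped delay line regressors are not covered.

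Section 2 collects known facts, and Section 3 treats the deterministic equation. Section 4 contains the estimates that remove the dependence on $T$. The results are proved in Sections 5 and 6.

**2. Basic tools.** We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the spectral norm. Two matrices *agree within a factor* $\lambda\ge1$ if $\lambda^{-1}Y\preceq X\preceq\lambda Y$. In Sections 4 and 5, $C$ denotes constants depending only on $b$.

For invertible $P$ we have $U(P,J)=(P^{-1}+J)^{-1}$. By continuity it follows, for matrices and in $\mathcal A$, that $U$ is nondecreasing in $P$, nonincreasing in $J$, and

$$0\preceq U(P,J)\preceq P,\qquad U(\lambda P,J)\preceq\lambda U(P,J)\quad(\lambda\ge1). \tag{2.1}$$

Hence $\Pi_k$ and $S_k$ in (1.3) are nondecreasing in $P_0$ and nonincreasing in each $J_j$.

For $\xi=(\xi_{-1},\xi_0,\dots,\xi_{T-1})\in\mathbb C^{n(T+1)}$ define

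$$B_0\xi=P_0^{1/2}\xi_{-1},\qquad B_{k+1}\xi=F_kB_k\xi+Q_k^{1/2}\xi_k .$$

Put $A=I+sB_T^*B_T$ and $a_k=B_k^*h_k$. The first lemma is the two-filter smoothing formula; see [9].

LEMMA 2.1. *For any $J_k\succeq0$, the matrices defined by (1.3) satisfy*

$$S_k=B_kXB_k^*,\qquad X=\Big(A+\sum_{j<T}B_j^*J_jB_j\Big)^{-1}.$$

PROOF. Let $\xi$ be standard complex Gaussian. Observe $J_j^{1/2}B_j\xi$, $j<T$, and $s^{1/2}B_T\xi$ in independent standard noise. The conditional covariance of $\xi$ is $X$. Given the observations before time $k$, the covariance of $x=B_k\xi$ is $\Pi_k$. Given $x$, the remaining observations are independent of the earlier ones. By backward induction, the quadratic part of their log-likelihood is $-x^*\Lambda_kx$. Bayes' formula gives the covariance $U(\Pi_k,\Lambda_k)$. □

For $V\subset\{0,\dots,T-1\}$ let

$$G_V=\Big(A+\sum_{k\notin V}a_ka_k^*\Big)^{-1},\qquad G=G_\emptyset,\qquad G_k=G_{\{k\}},\qquad d_k=a_k^*G_ka_k .$$

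Lemma 2.1 with $J_k=h_kh_k^*$ gives

$$B_TGB_T^*=P_T(I+sP_T)^{-1}. \tag{2.2}$$

We will also use the elementary relations

$$G_k-G=G_ka_ka_k^*G,\qquad a_k^*G_k=(1+d_k)a_k^*G,\qquad \sum_k|a_k^*Gu|^2\le u^*Gu. \tag{2.3}$$

LEMMA 2.2 (Warren's bound; see [1]). *A family of $L$ real polynomials of degree at most $2$ in $r\le L$ real variables has at most $(16eL/r)^r$ sign patterns in $\{-,0,+\}^L$.*

LEMMA 2.3 (See [4]). *Let $Y_1,\dots,Y_L$ be independent, and let $\epsilon_1,\dots,\epsilon_L$ be independent random signs, independent of the $Y_k$.*

(a) *For uniformly bounded real functions $f_{k,t}$ and either choice of sign,*

$$\mathsf E\sup_t\Big[\pm\sum_k\big(f_{k,t}(Y_k)-\mathsf Ef_{k,t}(Y_k)\big)\Big]\le2\,\mathsf E\sup_t\sum_k\epsilon_kf_{k,t}(Y_k).$$

(b) *If $\mathcal T\subset\mathbb R^L$ is bounded and $\phi$ is $1$-Lipschitz with $\phi(0)=0$, then $\mathsf E\sup_{t\in\mathcal T}\sum\epsilon_k\phi(t_k)\le\mathsf E\sup_{t\in\mathcal T}\sum\epsilon_kt_k$. If $\mathcal T\subset\{0,1\}^L$, the right side is at most $(2L\log\#\mathcal T)^{1/2}$.*

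(c) *If $Z=Z(Y_1,\dots,Y_L)$ changes by at most $a$ when one variable is changed, then $\mathsf P(Z\ge\mathsf EZ+t)\le\exp(-2t^2/(La^2))$ for $t>0$.*

(d) *If $Z$ and $Z_k$ are square integrable functions of the $Y_j$, and $Z_k$ does not depend on $Y_k$, then $\operatorname{Var}Z\le\sum_k\mathsf E(Z-Z_k)^2$.*

**3. Uniqueness and convergence of iterations.** For $X\succeq0$ define

$$K(X)=\sum_{k<T}\mathsf E\frac{a_ka_k^*}{1+a_k^*Xa_k},\qquad \Psi(X)=(A+K(X))^{-1}.$$

By Lemma 2.1, solutions of (1.3), (1.4) correspond bijectively to fixed points of $\Psi$, through $S_k=B_kXB_k^*$. Also $S_k^{(i)}=B_kX_iB_k^*$, where $X_0=0$ and $X_{i+1}=\Psi(X_i)$.

For identically distributed $a_k$ and scalar $A$, the equation $X=\Psi(X)$ is that of Bai and Silverstein [3], who proved uniqueness and convergence of the iteration. Their rate involves a lower bound for the eigenvalues of the solution, and here these can be exponentially small in $T$. We use multiplicative comparisons instead, as in [14].

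Call $X$ *$D$-bounded* if $\max_k\mathsf Ea_k^*Xa_k\le D$, and put $\rho_D=bD/(1+bD)$.

LEMMA 3.1. *If $X\succeq0$ is $D$-bounded and $\lambda\ge1$, then*

$$K(0)\preceq(1+bD)K(X),\qquad \Psi(\lambda X)\preceq\big(1+\rho_D(\lambda-1)\big)\Psi(X).$$

PROOF. Fix $k$ and $u$ with $\mathsf E|a_k^*u|^2>0$. Let $\mathsf E'$ be expectation with density proportional to $|a_k^*u|^2$. Write $d=a_k^*Xa_k$ as a sum of terms $|a_k^*u_i|^2$. Cauchy–Schwarz and (A2), applied to each term, give $\mathsf E'd\le bD$. By Jensen's inequality,

$$y:=\mathsf E'(1+d)^{-1}\ge(1+bD)^{-1}=1-\rho_D .$$

This proves the first claim.

The function $\varphi(t)=t/(\lambda-(\lambda-1)t)$ is convex on $[0,1]$, and $\varphi((1+d)^{-1})=(1+\lambda d)^{-1}$. Therefore

$$\mathsf E'\frac1{1+\lambda d}\ge\frac{y}{1+(\lambda-1)(1-y)}\ge\frac y{1+\rho_D(\lambda-1)} .$$

Summing over $k$ gives $K(X)\preceq(1+\rho_D(\lambda-1))K(\lambda X)$, and the second claim follows. □

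LEMMA 3.2. *The map $\Psi$ has exactly one fixed point $X_*$, and $X_i$ increases to it. Furthermore:*

(a) *Suppose $X\succ0$ is $D$-bounded and agrees with $\Psi(X)$ within a factor $1+\varepsilon$, where $\varepsilon\le(1-\rho_D)/2$. Then $X$ agrees with $X_*$ within a factor $1+2\varepsilon/(1-\rho_D)$.*

(b) *If $X_*$ is $D$-bounded, then $X_*\preceq(1+bD\rho_D^{\,i-1})X_i$ for $i\ge1$.*

PROOF. The map $\Psi$ is continuous and nondecreasing, and $0\prec\Psi(X)\preceq I$. So the $X_i$ increase to a fixed point, and every fixed point is positive definite.

For (a), let $X_*$ be any fixed point, and let $\lambda\ge1$ be minimal with $\lambda^{-1}X\preceq X_*\preceq\lambda X$. Apply $\Psi$, and use Lemma 3.1 for $X$ and for $\lambda^{-1}X$. Minimality gives

$$\lambda\le(1+\varepsilon)\big(1+\rho_D(\lambda-1)\big),$$

so $\lambda-1\le2\varepsilon/(1-\rho_D)$. Every $X$ is $D$-bounded for some $D$. Taking $X$ to be a fixed point and $\varepsilon=0$ therefore proves uniqueness.

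In (b), the case $i=1$ follows from the first claim of Lemma 3.1. The second claim, applied to $X_i\preceq X_*$, gives the induction step. □

**4. Uniformity in time.** A *trajectory* is any sequence satisfying $x_{k+1}=F_kx_k+Q_k^{1/2}\xi_k$. Its *energy* on a set of times $W$ is

$$\mathcal E_W=\sum_{k\in W}\big(|\xi_k|^2+|h_k^*x_k|^2\big).$$

We first show that detectability of the averaged system passes to the random system on most windows. The proof uses the small-ball method of Koltchinskii and Mendelson [11].

LEMMA 4.1. *There are an integer $p$ and constants $C_1\ge b$ and $\kappa>0$, depending only on $b$, for which the following holds. Let $L=pN$, let $k_0$ be a multiple of $N$, and let $W=[k_0,k_0+L)\cap[0,T)$. Every trajectory satisfies*

$$|x_k|^2\le C_1\Big(|x_{k_0}|^2+\sum_{j\in W}|\xi_j|^2\Big),\qquad k_0\le k\le\min(k_0+L,T). \tag{4.1}$$

*If $k_0+L\le T$, then with probability at least $1-2e^{-\kappa^2N/8}$ all trajectories satisfy*

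$$|x_{k_0+L}|^2\le\tfrac14|x_{k_0}|^2+C_1\mathcal E_W. \tag{4.2}$$

*If in (A3) the inequality (1.2) holds for all $x$, the term $\frac14|x_{k_0}|^2$ may be omitted.*

PROOF. Write $\Phi_k=\Phi_{k,k_0}$, $\xi=(\xi_j)_{j\in W}$ and $x_k=\Phi_kx_{k_0}+D_k\xi$. Splitting $W$ into blocks of length $N$ and using (A1), we get

$$\|\Phi_k\|\le b^p,\qquad \|D_k\|\le b_1:=pb^p .$$

This gives (4.1) for any $p$.

Now let $k_0+L\le T$ and $p\ge4$. Put

$$\kappa=\frac1{128b^6},\qquad \theta=\frac1{4b^{p+1}},\qquad \mathcal X=\{x:\ |\Phi_{k_0+L}x|=1,\ |x|<4\},$$

$$\nu(x)=\#\{k\in W:\ |h_k^*\Phi_kx|\ge2\theta N^{-1/2}\}.$$

Fix $x\in\mathcal X$ and set $z_i=\Phi_{k_0+iN}x$ for $0\le i\le p$. Then $|z_i|\ge b^{-p}$. Let $p'$ be the number of $i<p$ with $|z_{i+1}|>|z_i|/2$. Since $\frac14<|z_p|/|z_0|\le b^{p'}2^{p'-p}$, we have

$$p'\ge\frac{p-2}{\log_2(2b)}\ge\frac p{4b}.$$

For each such $i$, consider the $N$ numbers $\mathsf E|h_k^*\Phi_kx|^2$ with $k$ in the block starting at $k_0+iN$. Each is at most $b^3|z_i|^2/N$, and by (A3) their sum is at least $|z_i|^2/b$. So at least $N/(2b^4)$ of them are at least $|z_i|^2/(2bN)$. By (A2) and the Paley–Zygmund inequality, each of these indices is counted in $\nu(x)$ with probability at least $1/(4b)$. Thus

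$$\mathsf E\nu(x)\ge4\kappa L,\qquad x\in\mathcal X.$$

For fixed $h_k$, the conditions defining $\nu(x)$ are $L$ quadratic inequalities in at most $2N$ real variables. By Lemma 2.2 they have at most $(8ep)^{2N}$ patterns. Lemma 2.3(a), (b) gives

$$\mathsf E\sup_x\big(\mathsf E\nu(x)-\nu(x)\big)\le4L\sqrt{\log(8ep)/p}.$$

Fix $p$ so that the right side is at most $\kappa L$. By Lemma 2.3(c), with probability at least $1-e^{-2\kappa^2L}$,

$$\nu(x)\ge2\kappa L\qquad\text{for all }x\in\mathcal X. \tag{4.3}$$

Next we bound the effect of the noise. Let $\phi(z)=\min(1,|\operatorname{Re}z|)+\min(1,|\operatorname{Im}z|)$, which is at least $1$ when $|z|\ge1$. Put

$$\nu'(\xi)=\sum_{k\in W}\phi\big(\theta^{-1}N^{1/2}h_k^*D_k\xi\big).$$

For $|\xi|\le\delta$ we have $\mathsf E\nu'(\xi)\le2Lb^{1/2}b_1\delta/\theta$. Since $\mathsf E|h_k|^2\le bn/N\le b$, Lemma 2.3(a), (b) gives

$$\mathsf E\sup_{|\xi|\le\delta}\big(\nu'(\xi)-\mathsf E\nu'(\xi)\big)\le\frac{4\delta N^{1/2}}\theta\,\mathsf E\Big|\sum_{k\in W}\epsilon_kD_k^*h_k\Big|\le\frac{4Lb^{1/2}b_1\delta}\theta .$$

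Choose $\delta=\kappa\theta/(12b^{1/2}b_1)$, so that $\mathsf E\sup\nu'\le\kappa L/2$. By Lemma 2.3(c), with probability at least $1-e^{-\kappa^2L/8}$,

$$\nu'(\xi)\le\kappa L\qquad\text{for all }|\xi|\le\delta. \tag{4.4}$$

Assume (4.3) and (4.4), take a trajectory, and put $x=x_{k_0}$. We have

$$|x_{k_0+L}|^2\le2|\Phi_{k_0+L}x|^2+2b_1^2\mathcal E_W .$$

If $|\Phi_{k_0+L}x|\le|x|/4$, this gives (4.2). Otherwise rescale the trajectory so that $x\in\mathcal X$. If $|\xi|>\delta$, then $\mathcal E_W>\delta^2$. If $|\xi|\le\delta$, then at least $\kappa L$ indices satisfy $|h_k^*x_k|\ge\theta N^{-1/2}$, so $\mathcal E_W\ge\kappa\theta^2$. In both cases $|\Phi_{k_0+L}x|^2=1\le C\mathcal E_W$, and (4.2) follows.

If (1.2) holds for all $x$, delete the condition $|x|<4$ from $\mathcal X$. All $p$ blocks can then be used in the lower bound for $\mathsf E\nu(x)$. The first case in the last paragraph becomes $\Phi_{k_0+L}x=0$, and the rest is unchanged. □

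On a long horizon there can be many windows on which (4.2) fails. The next lemma shows that they change the relevant moments only by a constant factor.

LEMMA 4.2. *For $N\ge N_0(b)$,*

$$\max_{k<T}\mathsf E\|B_kG_kB_k^*\|^2\le C,\qquad \mathsf E\|B_TGB_T^*\|^2\le C, \tag{4.5}$$

*and for every nonrandom $u$,*

$$\sum_{k<T}\mathsf E|B_kG_ku|^4\le CN\,\mathsf E(u^*Gu)^2. \tag{4.6}$$

PROOF. Let $W_r=[(r-1)L,rL)\cap[0,T)$, $r\ge1$, be the nonempty windows. A window of full length is *good* if (4.2) holds for all trajectories, and *bad* otherwise. These events are independent. Let $\eta\in(0,1)$ be a constant to be chosen, and take $N_0$ so large that each window is bad with probability at most $\eta$.

For $\xi\in\mathbb C^{n(T+1)}$, let $\mathcal E_r(\xi)$ be the energy on $W_r$ of the trajectory $B_k\xi$. Put

$$\mathcal E_0(\xi)=|\xi_{-1}|^2,\qquad e_r(\xi)=\sum_{i=0}^r2^{i-r}\mathcal E_i(\xi).$$

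Let $\omega_0=1$. Let $\omega_r=\max(1,\omega_{r-1}/2)$ if $W_r$ is good, and $\omega_r=2C_1\omega_{r-1}$ if it is bad. Since $e_r=e_{r-1}/2+\mathcal E_r$, induction using (4.1) and (4.2) gives

$$|B_{rL}\xi|^2\le C_1\omega_re_r(\xi),\qquad rL\le T. \tag{4.7}$$

Fix $r$, and put $\beta=1/\log_2(4C_1)$. For $1\le\ell\le r$ let $\Omega_\ell=\{\omega_{r-\ell}=1\}$. Let $\Omega'_\ell$ be the event that at least $\beta(\ell-1)$ of the windows $W_{r-\ell+1},\dots,W_{r-1}$ are bad.

The events $\Omega_\ell\cap\Omega'_\ell$ cover the sample space. To see this, take the least $\ell$ for which $\Omega_\ell$ occurs. If $\ell=1$ there is nothing to prove. If $\ell>1$ and exactly $i$ of those windows are bad, then $1<\omega_{r-1}=(4C_1)^i2^{1-\ell}$, so $i>\beta(\ell-1)$.

Now fix $\ell$ and let $V=W_{r-\ell+1}\cup\dots\cup W_r$. Write $\mathsf E_V$ for expectation over the $h_k$ with $k\in V$. Both $\Omega_\ell$ and $G_V$ are determined by the other vectors. Conditionally on those vectors and on the vectors of any one window in $V$, a union bound shows that $\Omega'_\ell$ has probability at most

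$$\pi_\ell=2^\ell\eta^{\beta\ell-2}.$$

On $\Omega_\ell$, (4.1) and (4.7) give, for $(r-\ell)L\le k\le\min(rL,T)$,

$$|B_k\xi|^2\le C_1^{\ell+1}\Big(e_{r-\ell}(\xi)+\sum_{j\in V}|\xi_j|^2\Big)\le\Gamma\min\big(e_r(\xi),\ \xi^*G_V^{-1}\xi\big), \tag{4.8}$$

where $\Gamma=(2C_1)^{\ell+1}$. In particular, $\|B_kG_VB_{k'}^*\|\le\Gamma$ for any two such indices. Since $G\preceq G_k\preceq G_V$ for $k\in V$, the expectations in (4.5) are at most $\sum_\ell(2C_1)^{2\ell+2}\pi_\ell$. This sum is finite for small $\eta$.

For (4.6), fix $j\in W_r$ and continue to work on $\Omega_\ell$. Put

$$y=G_Vu,\qquad Y=\max_{k\in V}|B_ky| .$$

We compare $G_ju$ with $y$, and then $y$ with $Gu$.

Let $\Delta=\sum_{k\in V\setminus\{j\}}a_ka_k^*$. Then $y-G_ju=G_j\Delta y$. Both $G_V^{-1}$ and $\Delta$ are at most $G_j^{-1}$, so (4.8) gives

$$|B_j(y-G_ju)|^2\le\Gamma\,y^*\Delta G_j\Delta y\le\Gamma\,y^*\Delta y\le\Gamma\sum_{i=r-\ell+1}^r\sigma_i,\qquad \sigma_i=\sum_{k\in W_i}|h_k^*B_ky|^2 .$$

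By (A2) and Minkowski's inequality, $\mathsf E_V\sigma_i^2\le p^2b^3Y^4$. Each $\sigma_i$ involves only one window in $V$, and so $\mathsf E_V[\sigma_i^2\mathbf 1_{\Omega'_\ell}]\le\pi_\ell p^2b^3Y^4$. Hence

$$\mathsf E_V\big[|B_jG_ju|^4\mathbf 1_{\Omega'_\ell}\big]\le C^\ell\pi_\ell Y^4. \tag{4.9}$$

Next let $\xi=Gu$, so that $y=\xi+G_V\sum_{k\in V}a_ka_k^*\xi$. Choose $k'\in V$ and a unit vector $v$, both functions of $y$, with $v^*B_{k'}y=Y$. Then

$$Y\le|B_{k'}\xi|+\Big(\sum_{k\in V}|h_k^*B_kG_VB_{k'}^*v|^2\Big)^{1/2}\Big(\sum_{k\in V}|a_k^*\xi|^2\Big)^{1/2}.$$

Here $|B_{k'}\xi|^2\le\Gamma e_r(\xi)$, and the second sum is at most $2^\ell e_r(\xi)$. The first sum has $\mathsf E_V$-mean at most $\ell pb\Gamma^2$. By Markov's inequality, $Y^2\le C^\ell e_r(\xi)$ with conditional probability at least $1/2$. Since $Y$ does not depend on the vectors in $V$,

$$Y^4\le C^\ell\,\mathsf E_V\,e_r(Gu)^2. \tag{4.10}$$

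The constants in (4.9) and (4.10) do not depend on $\eta$. Combine these bounds, take expectations and sum over $\ell$. For a sufficiently small $\eta=\eta(b)$ we obtain

$$\mathsf E|B_jG_ju|^4\le\sum_{\ell\ge1}C^\ell\pi_\ell\,\mathsf Ee_r(Gu)^2\le C\,\mathsf Ee_r(Gu)^2 .$$

Each window has at most $pN$ indices, and

$$\sum_re_r(Gu)\le2\sum_r\mathcal E_r(Gu)\le2u^*Gu .$$

Summing over $j$ and $r$ proves (4.6). □

**5. Proofs of Theorem 1.1 and Corollary 1.1.** Existence and uniqueness were shown in Section 3. Let $R=\mathsf EG$. We show that $G$ is close to $R$, and then that $R$ nearly solves $X=\Psi(X)$. The constant $N_0$ will be increased as needed.

By (2.3),

$$0\le u^*(G_k-G)u\le|h_k^*B_kG_ku|^2 .$$

The vector $h_k$ is independent of $G_k$. So (A2) and (4.6) give, for nonrandom $u$,

$$\sum_k\mathsf E\big(u^*(G_k-G)u\big)^2\le\frac{b^3}{N^2}\sum_k\mathsf E|B_kG_ku|^4\le\frac CN\,\mathsf E(u^*Gu)^2 .$$

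By Lemma 2.3(d), the right side also bounds $\operatorname{Var}(u^*Gu)$. For $N\ge N_0$ it follows that $\mathsf E(u^*Gu)^2\le2(u^*Ru)^2$, and then that

$$\mathsf E|u^*(G-R)u|^2+\max_k\mathsf E|u^*(G_k-R)u|^2\le\frac CN(u^*Ru)^2. \tag{5.1}$$

Put $\bar d_k=a_k^*Ra_k$. Conditioning on $h_k$ and taking $u=a_k$ in the bound for $G_k$, we get

$$\mathsf E\big[(d_k-\bar d_k)^2\mid h_k\big]\le C\bar d_k^{\,2}/N. \tag{5.2}$$

By (4.5), $\mathsf E\bar d_k\le b\|B_kRB_k^*\|\le D$ for some $D=D(b)$. Thus $R$ is $D$-bounded.

Let $\bar R=\Psi(R)$ and $R_k=\mathsf EG_k$. Taking expectations in $G^{-1}G=I$ gives $I=AR+\sum_k\mathsf Ea_ka_k^*G$. Consequently

$$R-\bar R=\bar R(\bar R^{-1}R-I)=\bar R\sum_k\mathsf E\,\frac{a_k\big(a_k^*R-(1+\bar d_k)a_k^*G\big)}{1+\bar d_k}.$$

By (2.3), the row vector in parentheses equals $a_k^*(R-G_k)+(d_k-\bar d_k)a_k^*G$. Using independence in the first of these terms, we find

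$$u^*(R-\bar R)u=\sum_k\mathsf E\,\frac{u^*\bar Ra_k}{1+\bar d_k}\,a_k^*(R-R_k)u+\sum_k\mathsf E\,\frac{(u^*\bar Ra_k)(d_k-\bar d_k)}{1+\bar d_k}\,a_k^*Gu. \tag{5.3}$$

Lemma 3.1 and $K(R)\preceq\bar R^{-1}$ give

$$\sum_k\mathsf E|u^*\bar Ra_k|^2=u^*\bar RK(0)\bar Ru\le C\,u^*\bar Ru. \tag{5.4}$$

By Cauchy–Schwarz, (5.2), (5.4) and the last relation in (2.3), the second sum in (5.3) has modulus at most $CN^{-1/2}(u^*\bar Ru)^{1/2}(u^*Ru)^{1/2}$.

For the first sum, let $v$ be a nonrandom unit vector. By (2.3), (A2) and (4.5),

$$|v^*B_k(R_k-R)u|^2\le\mathsf E|v^*B_kG_kB_k^*h_k|^2\;\mathsf E|a_k^*Gu|^2\le\frac CN\,\mathsf E|a_k^*Gu|^2 .$$

Therefore

$$\sum_k\mathsf E|a_k^*(R-R_k)u|^2\le\frac bN\sum_k|B_k(R_k-R)u|^2\le\frac C{N^2}\,u^*Ru .$$

Using (5.4) again, we conclude that for every $u$,

$$|u^*(R-\bar R)u|\le CN^{-1/2}(u^*\bar Ru)^{1/2}(u^*Ru)^{1/2}.$$

So for $N\ge N_0$, the matrices $R$ and $\Psi(R)$ agree within a factor $1+CN^{-1/2}$. By Lemma 3.2(a), so do $R$ and $X_*$, with a larger $C$. Together with (5.1) this gives

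$$\mathsf E|u^*(G-X_*)u|^2\le\frac CN(u^*X_*u)^2\qquad\text{for all }u. \tag{5.5}$$

By (2.2), the choice $u=B_T^*v$ is (1.5). The bound on $\mathsf E\|P_T\|^2$ is (4.5) with $s=0$. Finally, $X_*\preceq2R$ is $2D$-bounded, so Lemma 3.2(b) gives the assertion about the iterates. This proves Theorem 1.1. □

For the corollary, use periodicity to relabel the times as $-T,\dots,0$, with one sequence $(h_k)_{k<0}$ serving all horizons. The recursion is monotone and starts from zero, so its value at time $0$ increases with $T$. Its norm is bounded in $L^2$, so it converges almost surely.

The solution of (1.3), (1.4) is nondecreasing in $P_0$, in the sense that each $S_k$ is, because this holds for every iterate $S_k^{(i)}$. The last $T$ steps of the solution with horizon $T+N$ solve the system with horizon $T$ and a nonnegative definite initial value. Hence $S_T$ increases with $T$. It is bounded, since $X_*\preceq2R$. Fatou's lemma now extends (1.5) to the limits. □

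**6. Proof of Theorem 1.2.** Fix $s\ge0$. We treat finite horizons first, and then show that the initial value is forgotten uniformly in $n$.

Consider (1.8) for $-T\le t<0$ with a prescribed positive $\Pi_{-T}$. Write $S_t=U(\Pi_t,\Lambda_t)$. Given nonnegative numbers $\delta_t$, set $c_t=c\gamma_t/(1+\delta_t)$, run the two recursions, and form the new numbers $\tau(gS_t)$. This map is continuous and bounded. It is nondecreasing in $(\delta_t)$ and in $\Pi_{-T}$. Its iterates from zero therefore converge to a solution.

Let $\Pi_{-T}=\alpha$ be a nonnegative scalar, and take any solution $(c_t)$. Start (1.6) from $\alpha I$ at time $-T$, and process the rows of the $\gamma_tH_t$ one at a time. With $N=\max(n,mT)+1$, condition (A3) is vacuous. Conditions (A1) and (A2) hold with a constant which may depend on $T$ and $\alpha$, but not on $n$. Write $B_t$ for the map giving the state at time $t$, and put

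$$X=\Big(A+\sum_tc_tB_t^*MB_t\Big)^{-1},\qquad S_t^{[n]}=B_tXB_t^* .$$

By Lemma 2.1, $S_t^{[n]}$ is obtained from $F,Q,M$ by the same operations that produce $S_t$ from $f,q,g$. The matrices inverted have bounded norms and bounded inverses, since $(I+JP)^{-1}=I-JU(P,J)$. Their inverses can thus be approximated, uniformly in $n$, by polynomials in the matrices and their adjoints. It follows that

$$n^{-1}\operatorname{tr}S_t^{[n]}\to\tau(S_t),\qquad n^{-1}\operatorname{tr}MS_t^{[n]}\to\tau(gS_t).$$

A row of $H_t$ is $h^*$, where $h=n^{-1/2}M^{1/2}z$ and $z$ has i.i.d. standardized entries. For nonrandom $y$ and $Y$, direct expansion gives

$$\mathsf E|z^*y|^4=O(|y|^4),\qquad \mathsf E|z^*Yz-\operatorname{tr}Y|^2=O(n\|Y\|^2).$$

By Cauchy–Schwarz, uniformly in $v$,

$$m\gamma_t\,\mathsf E\frac{|h^*v|^2}{1+h^*S_t^{[n]}h}=(1+o(1))\,c_t\,v^*Mv .$$

Thus $X$ and $\Psi(X)$ agree within a factor $1+o(1)$. Also $X$ is $D$-bounded with $D$ independent of $n$. Lemma 3.2(a) and (5.5) now show that $\hat S_t=B_tGB_t^*$ satisfies

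$$n^{-1}\operatorname{tr}\hat S_t\to\tau(S_t),\qquad n^{-1}\operatorname{tr}M\hat S_t\to\tau(gS_t)\qquad\text{in probability.} \tag{6.1}$$

The left sides do not depend on the solution chosen, so the solution is unique. We denote its terms by superscripts $T,\alpha$.

Any solution with $0\preceq\Pi_{-T}\preceq\alpha$ satisfies

$$\Pi_t^{T,0}\preceq\Pi_t\preceq\Pi_t^{T,\alpha},\qquad S_t^{T,0}\preceq S_t\preceq S_t^{T,\alpha}. \tag{6.2}$$

Indeed, start the above iteration from its numbers $\tau(gS_t)$. With initial value $0$ the iterates decrease, and with initial value $\alpha$ they increase. In each case they converge to the unique solution.

We turn to forgetting. Fix an integer $w_1\ge w$ with $w_1m\ge n$ for large $n$, and now take $N=w_1m$. On a run of ones, the bounds on the dynamics in (A1), condition (A2), and (1.2) for all $x$ hold with a constant independent of $n$ and of the length of the run. Let $p$ and $C_1$ be given by Lemma 4.1. Choose infinitely many disjoint runs of $pw_1$ ones. Call such a run *good* if the stronger form of (4.2) holds on it. The runs are good independently, each with the same probability, which tends to one.

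By Lemma 2.1 and the identity $\|BXB^*\|=\sup_\xi|B\xi|^2/\xi^*X^{-1}\xi$, every solution of (1.6) satisfies

$$b^{-1}I\preceq P_t\preceq C_1I \tag{6.3}$$

at the end of a good run, whatever its value at the beginning.

Suppose two solutions satisfy $P_t\preceq P'_t\preceq\lambda P_t$. By (2.1),

$$P_{t+1}\preceq P'_{t+1}\preceq\lambda P_{t+1}-(\lambda-1)Q .$$

So the least admissible $\lambda$ never increases. By (6.3) and (1.7), $\lambda-1$ is multiplied by at most $1-(bC_1)^{-1}$ at the end of each good run. Let $P_t$ start from zero at time $-T$, and let $P'_t$ start from any nonnegative definite matrix. If $[-T,t)$ contains $i\ge1$ good runs, then

$$P_t\preceq P'_t\preceq(1+\varepsilon_i)P_t,\qquad \varepsilon_i=bC_1\big(1-(bC_1)^{-1}\big)^{i-1}. \tag{6.4}$$

For large $n$ there are almost surely infinitely many good runs. The value at time $0$ of the solution started from zero increases with $T$, and it is bounded by (6.3). Its convergence, together with (6.4), proves (i).

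By Lemma 2.1, $\hat S_t=U(P_t,\hat\Lambda_t)$ with a matrix $\hat\Lambda_t$ that does not depend on the initial value. So by (2.1), (6.4) holds also for $\hat S_t$. Suppose $[-T,t)$ contains $i\ge1$ of the chosen runs. They are all good with probability tending to one, and (6.1) gives, for every $\alpha$,

$$\tau(aS_t^{T,\alpha})\le(1+\varepsilon_i)\,\tau(aS_t^{T,0}),\qquad a\in\{1,g\}. \tag{6.5}$$

We can now prove (ii). By (6.2), $\Pi_t^{T,0}$ and $S_t^{T,0}$ increase with $T$. By (6.2) and (6.5), $\tau(gS_t^{T,0})$ stays bounded for each fixed $t$. Hence $c_t^{T,0}$ decreases to a limit, which is positive when $\gamma_t=1$.

For fixed $t$, take a run of $w$ ones before $t$. On it the $c_j^{T,0}$ are bounded below uniformly in $T$. By (1.7), the squared norm of a trajectory at the end of this run is at most a constant times the sum of $|\xi_j|^2+c_j^{T,0}x_j^*Mx_j$ over the run. As in (6.3), the matrix versions of $\Pi_t^{T,0}$ are then bounded in norm, uniformly in $n$ and $T$. Their moments converge and $\tau$ is faithful, so the same bound holds in $\mathcal A$. Thus $\Pi_t^{T,0}$ converges strongly as $T\to\infty$. Since $U$ is strongly continuous on bounded sets and $\tau$ is normal, the limits solve (1.8).

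Any other solution satisfies (6.2) for every $T$, with $\alpha=\|\Pi_{-T}\|$. So its $S_t$ dominates that of the solution just constructed. By (6.5), the two have the same values of $\tau(gS_t)$ and $\tau(S_t)$. Therefore they have the same $c_t$ and $\Lambda_t$ and, by faithfulness, the same $S_t$. Since $\Pi_t\succeq q$ is invertible and $\Pi_t^{-1}=S_t^{-1}-\Lambda_t$, they coincide. This proves (ii).

Finally, let $P^T$ be the value at time $0$ of (1.6) started from zero at $-T$. If $[-T,0)$ contains $i\ge1$ chosen runs, (6.4) gives $P^T\preceq P\preceq(1+\varepsilon_i)P^T$ with probability tending to one. Apply (2.1) and (6.1), and then let $T\to\infty$. This yields

$$n^{-1}\operatorname{tr}P(I+sP)^{-1}\to\tau\big(U(\Pi_0,s)\big)\qquad\text{in probability.}$$

By (6.3), the spectrum of $P$ lies in a fixed compact interval with probability tending to one. A probability measure on that interval is determined by the integrals of $x/(1+sx)$ for positive rational $s$. Passing to almost surely convergent subsequences proves (iii). □
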